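# A short proof of uniqueness of the self-similar profile for the one-dimensional inelastic Boltzmann equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso, Bagland, Cañizo, Lods and Throm proved that the one-dimensional inelastic Boltzmann equation with sticky collisions and kernel $|x-y|^\gamma$ has a unique self-similar profile when $\gamma>0$ is small. We give a direct, elementary proof, with the numerical threshold $\gamma\le 10^{-6}$. It consists of a moment bound, a sup bound, and one $L^2$ estimate for the third primitive of the difference of two profiles.

## 1. Introduction

Let $0<\gamma<1$ and $c>0$. A *profile with rate $c$* is a probability density $G$ on $\mathbb R$, with mean zero and finite variance, that solves

$$c\,(xG)'=Q^+-\nu G \tag{1}$$

in the sense of distributions. Here

$$Q^+(x)=2\int |u-v|^\gamma G(u)G(v)\,du\quad(v=2x-u),\qquad \nu(x)=\int|x-y|^\gamma G(y)\,dy .$$

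Let $X,Y$ be independent with density $G$, and put $R=|X-Y|$ and $m_k=\mathbb E|X|^k$. Then (1) means that, for all $\phi\in C_c^\infty(\mathbb R)$,

$$c\,\mathbb E[X\phi'(X)]=\mathbb E[R^\gamma D\phi(X,Y)],\qquad D\phi(x,y):=\frac{\phi(x)+\phi(y)}2-\phi\Big(\frac{x+y}2\Big). \tag{2}$$

**Theorem.** *Let $0<\gamma\le10^{-6}$ and $c>0$. There is exactly one profile with rate $c$, and all its moments are finite.*

In [1], $\mathscr E_\gamma$ denotes the set of profiles with rate $1/4$ and finite third moment. The main theorem there states that $\mathscr E_\gamma$ is a singleton for $0<\gamma<\gamma^\dagger$, with $\gamma^\dagger$ explicit. The theorem above gives this with $\gamma^\dagger=10^{-6}$.

### Previous results

For $\gamma=0$, the only profile of variance one is $2/(\pi(1+x^2)^2)$; see [5, 6]. For three-dimensional hard spheres, Mischler and Mouhot [7] proved uniqueness when the inelasticity is weak. For the present model, existence is due to Alonso, Bagland, Cheng and Lods.

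**Existence theorem [4].** *For every $\gamma\in(0,1)$ and $c>0$, equation (1) has a nonnegative weak solution in $L^1(\mathbb R)$ with unit mass, zero mean and finite second moment.*

Like [1], we take existence from [4]. It is the only result we quote, and the uniqueness proof does not use it.

Uniqueness for small $\gamma>0$ was proved in [1]. A revised version of that proof is in [2, 3], and I know of no other. It has four main parts:

- convergence to a Maxwell ($\gamma=0$) profile by compactness, with identification of the limiting temperature;
- uniform weighted $L^2$ and Sobolev bounds;
- regularity and relaxation estimates for the Maxwell evolution, and a spectral gap for its linearisation in weighted $L^1$;
- a separate argument for the kernel of the linearised operator.

The threshold is not evaluated numerically in those statements.

### What is new

The proof below needs none of these four parts, nor the formula for the Maxwell profile. It works at fixed $\gamma$, gives a numerical threshold, and assumes only finite variance. We do not reprove the additional results of [1] on the limit $\gamma\to0$.

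We dilate two profiles to variance one, allowing their rates to differ. Their difference then has a decaying third primitive $W$. We test the difference of the two equations with a function $\phi$ such that $\phi'''=W$. The coefficient of $x^2$ in $\phi$ is free, and we choose it so that the difference of the rates drops out. For $\gamma=0$ the result is

$$\tfrac58\|W\|_2^2\ \ge\ (1-2^{-3/2})\|W\|_2^2 ,$$

which forces $W=0$ because $1-2^{-3/2}=0.6464\ldots$ For $\gamma>0$ the errors are $O(\gamma)\|W\|_2^2$, by the bounds of Sections 2 and 3.

Some ingredients have known sources. Measuring a difference through its primitives is the idea behind Zolotarev's ideal metrics, and it is used for coagulation equations in [8]. Up to a constant, $\|W\|_2$ is one of the Fourier norms in which the Maxwell flow relaxes [1, Theorem 4.1]; see also [6]. The use of a moment of order between 2 and 3, the bound $|x|G\le C$, and a splitting of $Q^+$ by size of velocity all appear in [1, Section 2]. We prove what we need from scratch.

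## 2. Moments

For $k\ge2$ and $\phi(x)=|x|^k$ we have

$$|x-y|^\gamma D\phi(x,y)\ \ge\ (\tfrac12-2^{-k})\,\big||x|-|y|\big|^{k+\gamma}. \tag{3}$$

Indeed, put $d=\big||x|-|y|\big|\le|x-y|$. Then

$$D\phi(x,y)\ge D\phi(|x|,|y|)\ge D\phi(d,0)=(\tfrac12-2^{-k})d^k .$$

The second inequality holds because $\phi'$ is convex on $[0,\infty)$, so that $s\mapsto D\phi(d+s,s)$ is nondecreasing for $s\ge0$.

**Lemma 1.** *All moments of a profile are finite. Identity (2) holds for every locally Lipschitz $\phi$ whose derivative has at most polynomial growth.*

*Proof.* Since $m_2<\infty$, mollification, cutoff and dominated convergence extend (2) to all Lipschitz $\phi$.

Suppose $m_k<\infty$ for some $k\ge2$. Let $\phi_n$ equal $|x|^k$ on $[-n,n]$, continued by its tangent lines. Then $D\phi_n\ge0$ and $x\phi_n'\le k|x|^k$. By (2), Fatou's lemma and (3),

$$(\tfrac12-2^{-k})\,\mathbb E\big||X|-|Y|\big|^{k+\gamma}\le ck\,m_k<\infty .$$

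By independence, $m_{k+\gamma}<\infty$. Hence all moments are finite, and the same approximation gives the second claim. ∎

If $X$ has a profile with rate $c$ as its density, then (2) shows that, for $\lambda>0$,

$$\text{the density of }\lambda X\text{ is a profile with rate }\lambda^\gamma c. \tag{4}$$

We call a profile *normalised* if $m_2=1$, whatever its rate. From now on, $0<\gamma\le10^{-6}$.

**Lemma 2.** *A normalised profile satisfies*

$$m_1\ge\tfrac19,\qquad m_{5/2}\le81,\qquad \max(1,\mathbb ER^\gamma)\le4c\le1.001 .$$

*Proof.* Take $\phi=x^2$ in (2). Since $\mathbb ER^2=2$, Jensen's inequality gives

$$4c=\tfrac12\mathbb ER^{2+\gamma}\ge2^{\gamma/2}\ge\max(1,\mathbb ER^\gamma).$$

Let $q=\frac52+\gamma$ and $\theta=\gamma/(q-2)\le2\gamma$. We have $\mathbb ER^q\le8m_q$. Hölder interpolation between the exponents $2$ and $q$ therefore gives

$$4c\le(4m_q)^\theta,\qquad m_{5/2}\le m_q^{1-\theta}. \tag{5}$$

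In particular, $\frac52c\,m_{5/2}\le\frac58\,16^\gamma m_q\le0.626\,m_q$.

For $a,b\ge0$ we have

$$|a-b|^q\ge a^q+b^q-q(a^{q-1}b+ab^{q-1}).$$

Indeed, if $a\ge b$, then $(a-b)^q\ge a^q-qa^{q-1}b$ and $b^q\le qab^{q-1}$. So (2) and (3), with $\phi=|x|^{5/2}$, yield

$$0.626\,m_q\ \ge\ (1-2^{-3/2})(m_q-q\,m_{q-1}m_1).$$

Thus $0.02\,m_q\le1.62\,m_{q-1}m_1$, that is,

$$m_q\le81\,m_{q-1}m_1 .$$

Since $m_1,m_{q-1}\le1$, we get $m_q\le81$. Then (5) gives $m_{5/2}\le81$ and $4c\le324^{2\gamma}\le1.001$. Finally, log-convexity of $k\mapsto m_k$ gives $m_{q-1}=m_{q-1}m_2\le m_1m_q$. Inserting this in the last display gives $1\le81m_1^2$. ∎

## 3. A sup bound

**Lemma 3.** *A normalised profile satisfies $\|G\|_\infty\le150^2$ and $\nu\ge0.999$ on $\mathbb R$.*

A very high peak would require about $5/8$ of the mass to lie near the origin. The test function $|x|$ shows that at most about $1/2$ does.

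*Proof.* **Step 1: mass near the origin.** Let $\tau(t)=\mathbb P(|X|>t)$ and $\ell>0$. For $\phi=|x|$ we have

$$D\phi(X,Y)=B:=\min(|X|,|Y|)\,\mathbf 1_{XY<0}.$$

Its expectation satisfies

$$\mathbb EB=2\int_0^\infty\mathbb P(X>t)\,\mathbb P(X<-t)\,dt\le\frac12\int_0^\infty\tau(t)^2dt\le\frac{\ell+\tau(\ell)m_1}2 .$$

Since $R^\gamma\le1+\gamma R$ and $RB\le2|XY|$, identity (2) gives

$$\tfrac14m_1\le c\,m_1=\mathbb E[R^\gamma B]\le\mathbb EB+2\gamma m_1^2 .$$

Using $\frac19\le m_1\le1$, we obtain

$$\mathbb P(|X|\le\ell)=1-\tau(\ell)\le\tfrac12+4\gamma+9\ell. \tag{6}$$

**Step 2: $G$ is bounded.** Both $Q^+$ and $\nu G$ are nonnegative, with integral $\mathbb ER^\gamma\le4c$. By (1), we may take $xG$ to be absolutely continuous. It vanishes at $0$, because $G$ is integrable. Integrating (1) from $0$ gives

$$c\,|x|G(x)\le\Big|\int_0^xQ^+\Big|,\qquad\text{and hence}\qquad |x|G(x)\le4 . \tag{7}$$

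Split the integral defining $Q^+$ according to whether $\max(|u|,|v|)\ge\ell$. By symmetry, the part where this holds is at most twice the part where $|v|\ge\max(|u|,\ell)$, and there $|u-v|\le2|v|$. Therefore

$$Q^+(x)\le4\sup_{|v|\ge\ell}|2v|^\gamma G(v)+2(2\ell)^\gamma\int_{|u|,|v|<\ell}G(u)G(v)\,du. \tag{8}$$

For $\ell=|x|$ the last integral vanishes, since $u+v=2x$. So if $|x|^pG$ is bounded for some $p\in[\gamma,1]$, then $Q^+\le C|x|^{\gamma-p}$, and (7) shows that $|x|^{p-\gamma}G$ is bounded.

Starting from $p=1$, we reach an exponent $p_0\in[0,\gamma)$ in finitely many steps. Then $|x|^\gamma G\le(|x|^{p_0}+|x|)G$ is bounded. One more step gives $M:=\|G\|_\infty<\infty$.

**Step 3: the size of $M$.** Since $\mathbb P(|x-Y|>t)\ge1-2Mt$,

$$\nu(x)\ge\int_0^{1/(2M)}(1-2Mt)\,\gamma t^{\gamma-1}dt=\frac{(2M)^{-\gamma}}{1+\gamma}=:\nu_0 . \tag{9}$$

In particular, $4c\ge\mathbb ER^\gamma=\mathbb E\,\nu(X)\ge\nu_0$.

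Put $\beta=\nu_0/c$. By (1), $c\,(x^{1+\beta}G)'\le x^\beta Q^+$ for almost every $x>0$. Integrate from $0$, and argue in the same way for $x<0$. This gives $(c+\nu_0)M\le\|Q^+\|_\infty$. With (7) and (8), it follows that

$$\tfrac54\nu_0M\le(2\ell)^\gamma\Big(\frac{16}\ell+2M\,\mathbb P(|X|\le\ell)\Big).$$

Choose $\ell=160/M$ and use (6):

$$1.24\le\frac5{4(1+\gamma)\,640^\gamma}\le1.1+8\gamma+\frac{2880}M .$$

Hence $M\le150^2$. Then (9) gives $\nu\ge45000^{-\gamma}/(1+\gamma)\ge0.999$. ∎

## 4. Proof of the theorem

It suffices to show that any two normalised profiles coincide. Indeed, suppose two profiles have the same rate $c$ and standard deviations $s_1,s_2$. By (4), their normalisations have rates $s_1^{-\gamma}c$ and $s_2^{-\gamma}c$. A normalised profile determines its rate, through $8c=\mathbb ER^{2+\gamma}$. So if the normalisations coincide, then $s_1=s_2$ because $\gamma>0$, and the two profiles are equal.

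Let $F,G$ be normalised profiles with rates $c_F,c_G$. Put

$$h=F-G,\qquad S=\tfrac12(F+G),\qquad \bar c=\tfrac12(c_F+c_G).$$

Subtract the two identities (2) and use the symmetry of $D\phi$:

$$\bar c\int x\phi'h+(c_F-c_G)\int x\phi'S=\iint|x-y|^\gamma\,2D\phi(x,y)\,h(x)S(y)\,dx\,dy. \tag{10}$$

### Step 1: the test function

The moments of $h$ of orders $0,1,2$ vanish, so

$$W(x):=\frac12\int_x^\infty(z-x)^2h(z)\,dz=-\frac12\int_{-\infty}^x(z-x)^2h(z)\,dz .$$

We have $W\in C^2$ and $W'''=-h$. By Lemma 1, $W,W',W''$ decay faster than any power. Three integrations by parts give

$$\int fh=\int f'''\,W \tag{11}$$

whenever the distribution $f'''$ is locally integrable and grows at most polynomially at infinity. Write $\|\cdot\|$ for the norm of $L^2(\mathbb R)$.

Choose $\phi$ such that

$$\phi'''=W,\qquad\int x\phi'S=0 .$$

The second condition can be met by adding a multiple of $x^2$, since $\int x^2S=1$. Lemma 1 allows this $\phi$ in (10). By (11), the left side of (10) equals

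$$\bar c\int(xW'+3W)W=\tfrac52\bar c\,\|W\|^2 .$$

For the right side, fix $y$ and put $t=x-y$ and $w(t)=W(y+t)$. Then

$$2D\phi(y+t,y)=\phi(y+t)+\phi(y)-2\phi(y+\tfrac t2)=\tfrac14\phi''(y)\,t^2+\rho(t),$$

where

$$\rho(0)=\rho'(0)=\rho''(0)=0,\qquad\rho'''(t)=w(t)-\tfrac14w(\tfrac t2).$$

Thus (10) becomes

$$\tfrac52\bar c\,\|W\|^2=\int I(y)S(y)\,dy+J, \tag{12}$$

with

$$I(y)=\int|t|^\gamma\rho(t)\,h(y+t)\,dt,\qquad J=\frac14\iint\phi''(y)\,|x-y|^{2+\gamma}h(x)S(y)\,dx\,dy .$$

All these integrals converge absolutely by Lemma 1.

### Step 2: the main term

By (11) and Leibniz's rule,

$$I(y)=\int|t|^\gamma\,w(t)\Big(w(t)-\tfrac14w(\tfrac t2)+r(t)\Big)dt,$$

where

$$r(t)=3\gamma\frac{\rho''(t)}t+3\gamma(\gamma-1)\frac{\rho'(t)}{t^2}+\gamma(\gamma-1)(\gamma-2)\frac{\rho(t)}{t^3}.$$

By Taylor's formula, each of the three quotients is at most $\int_0^1|\rho'''(st)|\,ds$ in absolute value. Hence

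$$|r(t)|\le8\gamma\int_0^1|\rho'''(st)|\,ds .$$

Let $\|f\|_*^2=\int|t|^\gamma f(t)^2dt$. For $s>0$ we have $\|f(s\,\cdot)\|_*=s^{-(1+\gamma)/2}\|f\|_*$. It follows that

$$\|\tfrac14w(\cdot/2)\|_*=2^{(\gamma-3)/2}\|w\|_*,\qquad\|\rho'''\|_*\le\tfrac32\|w\|_* .$$

Minkowski's inequality then gives

$$\|r\|_*\le8\gamma\cdot\frac2{1-\gamma}\cdot\frac32\,\|w\|_*\le25\gamma\|w\|_* .$$

By Cauchy–Schwarz,

$$I(y)\ge\big(1-2^{(\gamma-3)/2}-25\gamma\big)\|w\|_*^2\ge0.646\int|x-y|^\gamma W(x)^2dx .$$

Lemma 3, applied to $F$ and $G$, gives $\int|x-y|^\gamma S(y)\,dy\ge0.999$ for every $x$. Therefore

$$\int I(y)S(y)\,dy\ge0.645\,\|W\|^2. \tag{13}$$

### Step 3: the term $J$

Let $K(t)=|t|^\gamma/t$, so that $(|t|^{2+\gamma})'''=\gamma(1+\gamma)(2+\gamma)K(t)$. Write $L^2(S)$ for $L^2(S(y)\,dy)$. By (11) and Cauchy–Schwarz,

$$|J|\le0.51\,\gamma\,\|\phi''\|_{L^2(S)}\,\|K*W\|_{L^2(S)} . \tag{14}$$

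*The first norm.* Since $\phi'''=W$, we have $|\phi''(y)-\phi''(0)|\le|y|^{1/2}\|W\|$. Integrating,

$$\big|y\phi'(y)-y\phi'(0)-y^2\phi''(0)\big|\le\tfrac23|y|^{5/2}\|W\| .$$

Integrate against $S$, using $\int y\phi'S=\int yS=0$ and $\int y^2S=1$. Lemma 2 gives $|\phi''(0)|\le54\|W\|$. Thus $|\phi''(y)|\le(54+|y|^{1/2})\|W\|$. Since $\int|y|S\le1$,

$$\|\phi''\|_{L^2(S)}\le55\,\|W\| .$$

*The second norm.* Write $K=K_0+K_1$ with $K_0=K\mathbf 1_{|t|\le1}$. Since $\|K_1\|^2=2/(1-2\gamma)\le4$, we have $\|K_1*W\|_\infty\le2\|W\|$.

The function $K_0$ is odd and integrable. For $\xi>0$,

$$|\widehat{K_0}(\pm\xi)|=2\Big|\int_0^1t^{\gamma-1}\sin(\xi t)\,dt\Big|\le2\int_0^\pi\frac{\sin s}s\,ds\le2\int_0^\pi\cos\frac s2\,ds=4 .$$

For the first inequality, note that $t^{\gamma-1}\mathbf 1_{t\le1}$ is nonincreasing and at most $1/t$. The contributions of successive half-periods of the sine therefore alternate in sign and decrease in size, so the first one bounds their sum.

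Plancherel's theorem now gives $\|K_0*W\|\le4\|W\|$. Since $S\le150^2$ by Lemma 3,

$$\|K*W\|_{L^2(S)}\le(150\cdot4+2)\|W\|=602\,\|W\| .$$

Inserting both bounds in (14),

$$|J|\le0.51\cdot55\cdot602\,\gamma\,\|W\|^2\le0.017\,\|W\|^2. \tag{15}$$

### Step 4: conclusion

Lemma 2 gives $\frac52\bar c\le0.626$. Combining (12), (13) and (15),

$$0.626\,\|W\|^2\ \ge\ (0.645-0.017)\|W\|^2=0.628\,\|W\|^2 .$$

Hence $W=0$, and $F-G=-W'''=0$. This proves uniqueness. Existence is the theorem of [4] stated in Section 1, and the moments are finite by Lemma 1. ∎
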